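\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Direct Products of Dehn Monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study direct products of algorithmically finite groups, the finitely
generated groups in which no algorithm lists infinitely many pairwise
distinct elements. The infinite recursively presented ones are called Dehn
monsters; they are the finitely generated groups whose word problem is a dark
ceer. Klyachko and Mongush asked whether a direct product of two
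algorithmically finite groups is always algorithmically finite, and
conjectured that it is not. We prove their conjecture: there is a residually
finite Dehn monster whose direct square is not algorithmically finite. We
then characterize the sets of tuples $(n_1,\dots,n_t)$ for which
$G_1^{n_1}\times\dots\times G_t^{n_t}$ is algorithmically finite, as
$G_1,\dots,G_t$ range over the Dehn monsters. They are exactly the downward
closed sets containing the unit vectors. In particular, the powers of a
monster can lose algorithmic finiteness at any prescribed exponent greater
than one, and there are two monsters which have only algorithmically finite
powers, while their product is not algorithmically finite. The groups are
matrix groups over algebras built by a priority argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sct:introduction}

A \emph{ceer} is a computably enumerable (c.e.) equivalence relation on the
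set $\omega$ of natural numbers. For ceers $E,R$ one writes $E\le R$ if some
computable function $f$ satisfies
$x\mathrel{E}y\Leftrightarrow f(x)\mathrel{R}f(y)$; see \cite{GG}. Let $\Id$
be equality on $\omega$. Andrews and Sorbi \cite{AS} call $E$ \emph{light} if
$\Id\le E$, that is, if some computable infinite sequence consists of
pairwise inequivalent numbers. They call $E$ \emph{dark} if it has infinitely
many classes and is not light.

The disjoint union of two dark ceers is dark \cite[Observation~3.2]{AS}. This
paper deals with products in place of unions, for the dark ceers that come
from groups.

\subsection{Groups with dark word problem}
Myasnikov and Osin \cite{MO} call a finitely generated group
\emph{algorithmically finite} if no infinite c.e.\ set of words represents
pairwise distinct elements. An infinite, recursively presented,
algorithmically finite group is a \emph{Dehn monster}. Thus, as Andrews and Ho
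\cite{AH} point out, a Dehn monster is a finitely generated group whose word
problem is a dark ceer.

The first monsters were built in \cite{MO} from Golod--Shafarevich
presentations. Residually finite ones were found by Khoussainov and Miasnikov
\cite{KhM} and independently by Klyachko and Mongush \cite{KM}. Andrews and Ho
\cite{AH} showed that the set of presentations of Dehn monsters is
$\Pi^0_3$-complete. They also showed that a direct product of two groups with
non-universal word problem has non-universal word problem.

Algorithmic finiteness passes to quotients and to finitely generated subgroups
\cite[Section~3]{MO}. Klyachko and Mongush asked whether it passes to the
direct product of two groups \cite[Question~1]{KM}, and conjectured a negative
answer. Their own theorem goes the other way: it gives a Dehn monster all of
whose finite direct powers are algorithmically finite. To our knowledge the
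question has remained open, even for groups that are not required to be
recursively presented.

\subsection{Notations and background}
For computability theory we follow \cite{Soare}. Vectors in $\omega^t$ are
compared coordinatewise. Given structures $X_1,\dots,X_t$ and
$\kappa\in\omega^t$, we write
\[
X^\kappa=X_1^{\kappa_1}\times\dots\times X_t^{\kappa_t}.
\]
We use two combinatorial facts. One is the finite Ramsey theorem for pairs.
The other is Dickson's lemma: every subset of $\omega^t$ has finitely many
minimal elements.

Algebras are associative and unital, over the field $\F$. A \emph{c.e.\
algebra} is a quotient $T/I$ of a free algebra
$T=\F\langle x_1,\dots,x_m\rangle$ by a c.e.\ two-sided ideal. It is
\emph{residually finite} if each nonzero element survives in a finite
quotient algebra.

\subsection{A convention on terminology}
After coding words and polynomials by numbers, we identify a finitely
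generated recursively presented group, or a c.e.\ algebra, with its word
problem. So $A\le G$ always denotes a reduction of ceers, and such a group is
algorithmically finite exactly when it is not light. For groups, a change of
finite generating set gives reductions in both directions. Direct products
correspond to products of ceers. We use without comment that reductions can be
multiplied coordinatewise, and that a ceer above a light one is light.

\subsection{The main results}
We prove the conjecture of Klyachko and Mongush, and we do so with residually
finite Dehn monsters. In fact we show that nothing restricts the behavior of
products except the obvious monotonicity. Let $\D\subseteq\omega^t$ be closed
downwards and contain the unit vectors. Theorem~\ref{thm:main} gives
residually finite Dehn monsters $G_1,\dots,G_t$ such that
\[
G_1^{n_1}\times\dots\times G_t^{n_t}\text{ is algorithmically finite}
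\iff (n_1,\dots,n_t)\in\D .
\]
The case $t=1$, $\D=\{0,1\}$ is a monster whose square is light. The case
$t=1$, $\D=\omega$ is the situation obtained in \cite{KM}. The result for
groups is deduced from one for algebras, Theorem~\ref{thm:algebras}.

The proof resembles a construction in \cite[Section~6]{AS}. There, dark ceers
subject to side conditions are built from two kinds of requirements. The first
kind collapses two members of each infinite c.e.\ set. The second keeps all
classes finite, so that an infinite set must eventually offer a pair that may
be collapsed. We use requirements of the first kind, and our finite intervals of degrees are
analogous to the finite classes. From \cite{MO,KhM,KM} we take the Golod--Shafarevich
estimate and the use of relations of high degree. From \cite{KM} we also take
the treatment of tuples and the passage from an algebra to an affine matrix
group. Finite injury arguments in Golod--Shafarevich algebras appear in
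\cite{AH}.

The additional difficulty is that one collapse in an algebra has infinitely
many consequences, while we must preserve infinitely many inequalities. We
control the consequences by a notion of \emph{safe} polynomial, which
resembles the notion of a form of large strength in commutative algebra
\cite{AnH}. Ramsey's theorem then shows that every infinite set offers a
collapse that costs very little safety.

\section{Preliminary observations: products, operators, and growth}
\label{sct:preliminary}

\subsection{What a counterexample must preserve}
The following observation is not needed later, but it explains the shape of
the construction.

\begin{obs}\label{obs:deep}
Let $G,H$ be Dehn monsters such that $G\times H$ is light. Then there is a
c.e.\ set of words which represent nontrivial elements of $H$, and which meets
every normal subgroup of finite index in $H$.
\end{obs}

\begin{proof}
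Let $(g_n,h_n)_{n\in\omega}$ be a computable sequence of distinct elements of
$G\times H$. Take the words $h_ih_j^{-1}$ such that $i\ne j$ and $g_i=g_j$ in
$G$. They form a c.e.\ set and are nontrivial in $H$. If $M$ is normal of
finite index in $H$, then for some coset of $M$ the computable set of all $n$
with $h_n$ in that coset is infinite. As $G$ is dark, this set contains
$i\ne j$ with $g_i=g_j$. Then $h_ih_j^{-1}\in M$.
\end{proof}

In the constructions quoted above, a requirement protects one finite quotient
and is free to add any relation that holds there. By
Observation~\ref{obs:deep}, our requirements have to respect infinitely many
inequalities that no single finite quotient witnesses.

\subsection{Polynomials and operators}
Let $T=\F\langle x_1,\dots,x_m\rangle$, and let $T_d$ be the space of
homogeneous polynomials of degree $d$. We write
$T_{\ge d}=\bigoplus_{n\ge d}T_n$, and similarly $T_{>d}$. The \emph{support}
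of a polynomial is the set of degrees in which it has a nonzero component. For
$C\subseteq\omega$, let $\pi_C$ be the projection of $T$ onto
$\bigoplus_{d\in C}T_d$.

An \emph{operator} is an element of $\Op=T\otimes T^{\mathrm{op}}$. Operators
act on $T$ by $(a\otimes b)y=ayb$, so the ideal generated by $f$ is $\Op f$.
We grade $\Op$ by total degree and use the notations $\Op_d$, $\Op_{\le d}$,
$\Op_{\ge d}$. Then $\Op_0=\F$, $\dim\Op_d=(d+1)m^d$, and
$\Op_\ell T_d\subseteq T_{\ell+d}$.

The next lemma is a form of the Golod--Shafarevich inequality \cite{GS}. We
include the usual proof.

\begin{lem}\label{lem:GS}
Let $\gamma\ge1$ be an integer and $m=32\gamma$. Let $J$ be the ideal
generated by sets $Q_d\subseteq T_d$, for $d\ge1$, with $|Q_d|\le\gamma^d$.
Put $J_n=J\cap T_n$ and $\beta_n=\dim T_n/J_n$. Then $\beta_0=1$ and
$\beta_n\ge16\gamma\beta_{n-1}$ for all $n\ge1$.
\end{lem}

\begin{proof}
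The space $J_n$ is spanned by $J_{n-1}T_1$ and the sets $T_{n-d}Q_d$, for
$1\le d\le n$. Moreover $J_{n-d}Q_d\subseteq J_{n-1}T_1$, and
$T_n/J_{n-1}T_1$ has dimension $m\beta_{n-1}$. Hence
\[
\beta_n\ge m\beta_{n-1}-\sum_{d=1}^n\gamma^d\beta_{n-d}.
\]
By induction $\beta_{n-d}\le(16\gamma)^{1-d}\beta_{n-1}$. So the sum is at
most $2\gamma\beta_{n-1}$, and $\beta_n\ge30\gamma\beta_{n-1}$.
\end{proof}

\section{Safe polynomials}\label{sct:safe}

A consequence of a relation $f$ is a sum of terms $\sigma q$, where $\sigma$
is a homogeneous operator and $q$ is a homogeneous component of $f$. In each
term, one of $\sigma$ and $q$ carries at most half of the total degree. The
next definition keeps track of that factor and lets the other one be
arbitrary.

\begin{defn}\label{def:safe}
A \emph{trap} is a finite set $B$ of nonzero homogeneous polynomials and
nonzero homogeneous operators, all of positive degree. Put
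\[
V(B)=\sum_{q\in B\cap T}\Op_{\ge\deg q}\,q\;+\;
\sum_{\sigma\in B\cap\Op}\sigma\,T_{\ge\deg\sigma}.
\]
A \emph{budget} is a function $r\colon\omega\smallsetminus\{0\}\to\omega$. We
call $B$ an \emph{$r$-trap} if, for every $d\ge1$, it contains at most $r(d)$
polynomials of degree $d$ and at most $r(d)$ operators of degree $d$.

Let $K$ be a subspace of $T$. A polynomial $z$ is \emph{$r$-safe over $K$} if
$z\notin K+V(B)$ for every $r$-trap $B$.
\end{defn}

The space $V(B)$ is homogeneous, and $V(B\cup B')=V(B)+V(B')$. Its component
of degree $n$ depends only on the members of $B$ of degree at most $n/2$. A
safe polynomial is nonzero, and it stays safe if the budget is lowered.

\begin{obs}\label{obs:basic}
The following hold:
\begin{enumerate}
\item Given $z$, a finite spanning set for $K$, and a computable budget $r$,
we can decide whether $z$ is $r$-safe over $K$.
\item Suppose $\pi_CK\subseteq K$. If $z\in K+V(B)$, then
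$\pi_Cz\in K+V(B)$. Hence if $\pi_Cz$ is $r$-safe over $K$, then so is $z$.
\end{enumerate}
\end{obs}

\begin{proof}
For (1), let $n$ bound the degrees of $z$ and of the elements of $K$. Only the
components of $V(B)$ of degree at most $n$ matter, so there are finitely many
traps to test. Item (2) holds because $V(B)$ is homogeneous.
\end{proof}

We now show that safe polynomials exist in every degree $n\geq 4$, even for an
exponential budget.

\begin{lem}\label{lem:exist}
Let $\gamma\ge k\ge1$ be integers, $m=32\gamma$, and $r(d)=\gamma^d$. From
$n\ge4$ we can compute $p_{n,1},\dots,p_{n,k}\in T_n$ such that
\[
p_n^c=\sum_{h=1}^kc_hp_{n,h}
\]
is $r$-safe over $\{0\}$ for every nonzero $c\in\F^k$.
\end{lem}

\begin{proof}
Let $B$ be an $r$-trap whose members have degree at most $n/2$. Let $J$ be the
ideal generated by the polynomials in $B$, with $\beta_d$ as in
Lemma~\ref{lem:GS}. Every operator maps $J$ into $J$. So for an operator
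$\sigma$ of degree $\ell$, the image of $\sigma T_{n-\ell}$ in $T_n/J_n$ has
dimension at most $\beta_{n-\ell}$. By Lemma~\ref{lem:GS}, the codimension of
$V(B)\cap T_n$ in $T_n$ is at least
\[
\beta_n-\sum_{1\le\ell\le n/2}\gamma^\ell\beta_{n-\ell}
\ge\beta_n\Bigl(1-\sum_{\ell\ge1}16^{-\ell}\Bigr)
\ge\tfrac12(16\gamma)^n .
\]

Next we count these traps. Both $T_d$ and $\Op_d$ have dimension at most
$(64\gamma)^d$. The members of degree $d$ can be specified by two lists of
$\gamma^d$ vectors, padded with zeros. So the binary logarithm of the number
of traps is at most
\[
2\sum_{1\le d\le n/2}(64\gamma^2)^d\le4(8\gamma)^n .
\]

Choose $p_{n,1},\dots,p_{n,k}$ independently and uniformly in $T_n$. Each
$p_n^c$ with $c\ne0$ is then uniformly distributed. The probability that one
of them is not $r$-safe is at most
\[
2^{\,k+4(8\gamma)^n-\frac12(16\gamma)^n}.
\]
This is less than $1$, since $\frac12(16\gamma)^n\ge8(8\gamma)^n$ for $n\ge4$.
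Thus a suitable tuple exists, and by Observation~\ref{obs:basic}(1) we can
search for it.
\end{proof}

\section{Products of dark algebras}\label{sct:algebras}

\begin{thm}\label{thm:algebras}
Let $t\ge1$, and let $N$ be a finite set of nonzero vectors in $\omega^t$.
There are infinite, residually finite, c.e.\ algebras $A_1,\dots,A_t$ such
that for every $\kappa\in\omega^t$,
\[
A^\kappa\text{ is light}\iff(\exists\nu\in N)[\nu\le\kappa].
\]
\end{thm}

\begin{proof}
Let $k\ge1$ bound the coordinates of the vectors in $N$. Put $\gamma=27k$ and
$m=32\gamma$. We enumerate ideals $I_1,\dots,I_t$ of $T$ and let $A_i=T/I_i$.

We regard an element of $T^\kappa$ as an array $u=(u_{i,h})$ of polynomials,
with $1\le i\le t$ and $1\le h\le\kappa_i$. Fix the polynomials $p_{n,h}$ of
Lemma~\ref{lem:exist}. For $\nu\in N$ and $n\ge4$, let $y^\nu_n\in T^\nu$ be
the array whose $(i,h)$ entry is $p_{n,h}$. We identify $\F^{\nu_i}$ with the
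subspace of $\F^k$ spanned by the first $\nu_i$ basis vectors.

Call $\kappa$ \emph{small} if for each $\nu\in N$ there is an $i$ with
$\kappa_i<\nu_i$. Fix an effective list $(\kappa^e,W^e)_{e\in\omega}$ of all
pairs in which $\kappa^e$ is small and $W^e$ is a c.e.\ subset of
$T^{\kappa^e}$. By inserting copies of the pair $(0,\emptyset)$ we may assume
that $\kappa^e_i\le e$ for all $e$ and $i$.

\medskip

\emph{The requirements:} For $e\in\omega$, $\nu\in N$ and $4\le n<n'$ we must
meet:
\begin{itemize}
\item[$D_e$:] If $W^e$ is infinite, then two distinct members of $W^e$ are
equal in $A^{\kappa^e}$.
\item[$L^\nu_{n,n'}$:] $y^\nu_n$ and $y^\nu_{n'}$ are distinct in $A^\nu$.
\end{itemize}
The $D$-requirements say that $A^\kappa$ is not light when $\kappa$ is small.
The $L$-requirements make $A^\nu$ light for $\nu\in N$, and hence make
$A^\kappa$ light for all $\kappa\ge\nu$. So together they give the stated
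equivalence.

Only the $D$-requirements act, each at most once. Let $S_s$ be the set of all
$e$ such that $D_e$ has acted by the end of stage $s$. When $D_e$ acts, it
chooses a nonzero array $f^e\in T^{\kappa^e}$ and an interval $[a_e,b_e]$, with
$a_e>e$, such that
\begin{equation}\label{eq:support}
\text{every entry of }f^e\text{ has support in }[a_e,\,b_e/2].
\end{equation}
From these data we define
\[
K_{i,s}=\sum_{e\in S_s}\ \sum_{h=1}^{\kappa^e_i}\Op_{\le e}\,f^e_{i,h},
\qquad
r_s(d)=k\,d^2\cdot3^{|\{e<d\,\mid\,e\notin S_s\}|}.
\]
Thus $K_{i,s}$ records the consequences of the relations under operators of
low degree. All other consequences will be absorbed by traps.

A number $x\ge1$ is a \emph{cut} at stage $s$ if there is no $e\in S_s$ with
$a_e<x\le b_e$. Separating $x-1$ from $x$ at every cut $x$ partitions $\omega$
into finite intervals, which we call the \emph{blocks} at stage $s$. A
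polynomial is \emph{local} if its support lies in a single block. By
\eqref{eq:support}, the elements of $\Op_{\le e}f^e_{i,h}$ have support in
$[a_e,b_e]$. Hence $\pi_CK_{i,s}\subseteq K_{i,s}$ for each block $C$, and
Observation~\ref{obs:basic}(2) applies to blocks.

\medskip

\emph{Strategy for $D_e$:} Suppose $e\notin S_s$. The \emph{threshold} of
$D_e$ is
\[
a_{e,s}=1+\max\bigl(\{e\}\cup\{b_{e'}\mid e'\in S_s,\ e'<e\}\bigr).
\]
Write $r=r_s$ and $K_i=K_{i,s}$. Let $r'$ be the budget that results from
adding $e$ to $S_s$, so that
\begin{equation}\label{eq:budget}
r(d)=r'(d)\ \text{ for }d\le e,\qquad r(d)=3r'(d)\ \text{ for }d>e .
\end{equation}
Given $f\in T^{\kappa^e}$, put $K_i'=K_i+\sum_h\Op_{\le e}f_{i,h}$. We call $f$
\emph{harmless} if the following holds for every $i$, every
$\theta\in\{1,3\}$, and every local $z$:
\[
z\text{ is $\theta r$-safe over }K_i\ \Longrightarrow\
z\text{ is $\theta r'$-safe over }K_i'.
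\]
Here ``local'' refers to the blocks at stage $s$.

Harmlessness is decidable. Indeed, suppose $z$ has support in a block $C$ on
which all the spaces $\Op_{\le e}f_{i,h}$ project to zero. Then
$z\in K_i'+V(B)$ implies $z\in K_i+V(B)$, by applying $\pi_C$, so the
implication holds for $z$. This leaves finitely many $z$, and for these we use
Observation~\ref{obs:basic}(1).

We say that $D_e$ \emph{requires attention} at stage $s+1$ if $e\le s$,
$e\notin S_s$, and distinct $u,v$ have been enumerated in $W^e$ by stage $s$
such that $u+v$ is harmless and has all its entries in $T_{\ge a_{e,s}}$.

\medskip

\emph{The construction:}

\smallskip

\emph{Stage $0$.} Let $S_0=\emptyset$.

\smallskip

\emph{Stage $s+1$.} If no requirement requires attention, let $S_{s+1}=S_s$.
Otherwise let $D_e$ be the one with least index, and take the least suitable
pair $u,v$. Then $D_e$ \emph{acts}: put $f^e=u+v$, $a_e=a_{e,s}$ and
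$S_{s+1}=S_s\cup\{e\}$. Choose $b_e$ larger than all previously chosen
$b_{e'}$, and large enough for \eqref{eq:support}.

For each $i$, let $J_{i,e}$ be the ideal generated by the homogeneous
components of the polynomials $f^e_{i,h}$. Begin enumerating into $I_i$ the
ideal
\[
I_{i,e}=\sum_{h=1}^{\kappa^e_i}\Op f^e_{i,h}\;+\;
\bigl(J_{i,e}\cap T_{>b_e}\bigr).
\]
The last summand is there only to secure residual finiteness.

\smallskip

Finally, $I_i$ is the sum of the $I_{i,e}$ over all $e$ such that $D_e$ acts.
It is a c.e.\ ideal.

\medskip

\emph{The verification:} Call a cut \emph{permanent} if it is a cut at every
stage.

\begin{lem}\label{lem:cuts}
There are infinitely many permanent cuts.
\end{lem}

\begin{proof}
This is clear if only finitely many requirements act. Otherwise, given a stage
$s$, let $e$ be least such that $D_e$ acts after $s$. Every interval chosen
before this action ends below $b_e$. Every $D_{e'}$ that acts later has
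$e'>e$, and so $a_{e'}\ge b_e+1$. Hence $b_e+1$ is a permanent cut. These
cuts are unbounded as $s$ grows, since the numbers $b_e$ increase from one
action to the next.
\end{proof}

The next lemma is the heart of the argument. It works because a trap has only
finitely many possible parts of degree at most $e$. Ramsey's theorem makes
these parts agree, so the budget has to be divided only above $e$.

\begin{lem}\label{lem:D}
Every $D_e$ is satisfied.
\end{lem}

\begin{proof}
If $D_e$ acts through $u,v$, then $u=v$ in $A^{\kappa^e}$. Suppose, then, that
$W^e$ is infinite and $D_e$ never acts. Let $s_0\ge e$ be a stage after which
no requirement of smaller index acts. From $s_0$ on, the threshold of $D_e$
has a constant value $a$.

Let $\Gamma$ be the set of quadruples $(i,\theta,\bar\sigma,B_0)$ such that
$1\le i\le t$, $\theta\in\{1,3\}$,
$\bar\sigma\in(\Op_{\le e})^{\kappa^e_i}$, and $B_0$ is a trap whose members
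have degree at most $e$. This is a finite set, and it does not depend on any
stage. Choose $M$ so that every coloring of the pairs from $\{1,\dots,M\}$ by
$\Gamma$ has a monochromatic set of size $4$.

We pick $u^1,\dots,u^M\in W^e$ as follows. Each $T_d$ is finite, so there is
an infinite $X_0\subseteq W^e$ whose members agree, entry by entry, in all
degrees below $a$. Given an infinite $X_{j-1}$, pick $u^j\in X_{j-1}$. By
Lemma~\ref{lem:cuts}, pick a permanent cut $\xi_j$ which exceeds, by more than
$e$, the degree of every entry of $u^1,\dots,u^j$. Then let $X_j$ be an
infinite subset of $X_{j-1}\smallsetminus\{u^j\}$ whose members agree in all
degrees below $\xi_j$.

Take $s\ge s_0$ by which all the $u^j$ have been enumerated in $W^e$, and use
the notation $r,r',K_i$ of the strategy. Since $D_e$ does not require
attention at stage $s+1$, no $u^j+u^l$ with $j<l$ is harmless. So for each
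such pair there are $i$, $\theta$, a local polynomial $z_{jl}$ which is
$\theta r$-safe over $K_i$, operators
$\bar\sigma=(\sigma_h)\in(\Op_{\le e})^{\kappa^e_i}$, and a $\theta r'$-trap
$B_{jl}$, such that
\begin{equation}\label{eq:fail}
z_{jl}\in w_{jl}+K_i+V(B_{jl}),
\qquad\text{where }\
w_{jl}=\sum_h\sigma_h\bigl(u^j_{i,h}+u^l_{i,h}\bigr).
\end{equation}
Color the pair by $i$, $\theta$, $\bar\sigma$, and the set of members of
$B_{jl}$ of degree at most $e$. Let $j_1<j_2<j_3<j_4$ be monochromatic. From
now on we consider only pairs from this set, so $i$, $\theta$ and
$\bar\sigma$ are fixed.

Let $C_{jl}$ be the block containing the support of $z_{jl}$. This block meets
the support of $w_{jl}$. For otherwise, projecting \eqref{eq:fail} to $C_{jl}$
would give $z_{jl}\in K_i+V(B_{jl})$, contrary to the safety of $z_{jl}$. Now
the support of $w_{j_1j_2}$ lies below the cut $\xi_{j_2}$. On the other hand
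$w_{j_3j_4}\in T_{\ge\xi_{j_2}}$, because $u^{j_3},u^{j_4}\in X_{j_2}$. Hence
$C_{j_1j_2}\ne C_{j_3j_4}$, and $C_{j_2j_3}$ differs from at least one of
these two blocks.

We therefore have $j<l<l'$ in the monochromatic set such that
$C_{jl},C_{ll'},C_{jl'}$ are not all equal. Some block $C$ occurs exactly once
among these three. Since $\bar\sigma$ is the same for the three pairs,
$w_{jl}+w_{ll'}+w_{jl'}=0$. Adding the three instances of \eqref{eq:fail}
gives
\[
z_{jl}+z_{ll'}+z_{jl'}\in K_i+V(B),
\qquad\text{where }\ B=B_{jl}\cup B_{ll'}\cup B_{jl'} .
\]
The three traps have the same members in degrees at most $e$, so $B$ is a
$\theta r$-trap by \eqref{eq:budget}. Projecting to $C$, we find that one of
$z_{jl},z_{ll'},z_{jl'}$ lies in $K_i+V(B)$. This contradicts its
$\theta r$-safety.
\end{proof}

We turn to the $L$-requirements. Harmlessness protects local polynomials only.
When an action joins two blocks, we use instead that $\kappa^e$ is small.

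\begin{lem}\label{lem:invariant}
At every stage $s$ the following hold:
\begin{enumerate}
\item For all $i$, all $n\ge4$ and all nonzero $c\in\F^k$, the polynomial
$p_n^c$ is $3r_s$-safe over $K_{i,s}$.
\item For all $\nu\in N$ and $4\le n<n'$, there are $i$ and
$c\in\F^{\nu_i}$ such that $p_n^c+p_{n'}^c$ is $r_s$-safe over $K_{i,s}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $K_{i,0}=\{0\}$ and $3r_0(d)=3kd^23^d\le(27k)^d$. So (1) holds at
stage $0$ by Lemma~\ref{lem:exist}. For (2), take $i$ with $\nu_i>0$ and any
nonzero $c\in\F^{\nu_i}$, and project to degree $n$.

Suppose that both items hold at stage $s$, and that $D_e$ acts at stage $s+1$
with $f=f^e$. Use the notation $r,r',K_i,K_i'$ of the strategy. As $f$ is
harmless and each $p_n^c$ is local, (1) persists. For the same reason (2)
persists if $n$ and $n'$ lie in the same block at stage $s$.

Assume now that $n$ and $n'$ lie in different blocks at stage $s$. Since
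$\kappa^e$ is small, there is an $i$ with $\kappa^e_i<\nu_i$. Suppose that no
$p_n^c+p_{n'}^c$ with $c\in\F^{\nu_i}$ is $r'$-safe over $K_i'$. Then for each
such $c$ there are operators $\sigma_{c,h}\in\Op_{\le e}$ and an $r'$-trap
$B_c$ with
\[
p_n^c+p_{n'}^c\in\sum_{h=1}^{\kappa^e_i}\sigma_{c,h}f_{i,h}+K_i+V(B_c).
\]
The components of degree $0$ of the $\sigma_{c,h}$ form a vector in
$\F^{\kappa^e_i}$. As $\kappa^e_i<\nu_i$, two different vectors $c',c''$ give
the same one. Put $c=c'+c''\ne0$ and
$\sigma_h=\sigma_{c',h}+\sigma_{c'',h}$. Then
\[
p_n^{c}+p_{n'}^{c}\in\sum_h\sigma_hf_{i,h}+K_i+V(B_{c'}\cup B_{c''}),
\]
and every nonzero homogeneous component $\sigma$ of a $\sigma_h$ has degree
between $1$ and $e$. Since $f_{i,h}\in T_{>e}$, we have
$\sigma f_{i,h}\in\sigma T_{\ge\deg\sigma}$ for each such $\sigma$.

Let $B$ consist of $B_{c'}\cup B_{c''}$ together with all these components.
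Then $p_n^c+p_{n'}^c\in K_i+V(B)$. In degree $d$, the trap $B$ has at most
$2r'(d)+k\le3r(d)$ members of either kind. Projecting to the block of $n$, we
get $p_n^c\in K_i+V(B)$. This contradicts (1) at stage $s$.
\end{proof}

\begin{lem}\label{lem:caught}
If $z\in I_i$, then for all sufficiently large $s$ the polynomial $z$ is not
$r_s$-safe over $K_{i,s}$.
\end{lem}

\begin{proof}
For all sufficiently large $s$ we can write
\[
z=\sum_{e\in S_s}\Bigl(\sum_{h=1}^{\kappa^e_i}\sigma_{e,h}f^e_{i,h}+z_e\Bigr),
\]
with $\sigma_{e,h}\in\Op$ and $z_e\in J_{i,e}\cap T_{>b_e}$. For $e\in S_s$
and $h\le\kappa^e_i$, put into $B$ all nonzero homogeneous components of
$f^e_{i,h}$, and all nonzero homogeneous components of $\sigma_{e,h}$ of
degree greater than $e$. Only indices $e<d$ contribute members of degree $d$,
and each of them contributes at most $\kappa^e_i\le e$ of either kind. Since
$r_s(d)\ge d^2$, the set $B$ is an $r_s$-trap.

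We check that $z\in K_{i,s}+V(B)$. The part of $\sigma_{e,h}$ of degree at
most $e$ sends $f^e_{i,h}$ into $K_{i,s}$. The rest of $\sigma_{e,h}f^e_{i,h}$
is a sum of terms $\sigma q$ with $\sigma,q\in B$. Such a term lies in
$\sigma T_{\ge\deg\sigma}$ if $\deg\sigma\le\deg q$, and in
$\Op_{\ge\deg q}\,q$ otherwise. Finally, $z_e$ is a sum of terms $\sigma q$ in
which $q$ is a component of some $f^e_{i,h}$, the operator $\sigma$ is
homogeneous, and $\deg\sigma+\deg q>b_e$. By \eqref{eq:support} we have
$b_e\ge2\deg q$, so these terms lie in $\Op_{\ge\deg q}\,q$.
\end{proof}

\begin{lem}\label{lem:L}
Every $L^\nu_{n,n'}$ is satisfied.
\end{lem}

\begin{proof}
Suppose $y_n^\nu=y_{n'}^\nu$ in $A^\nu$. Then $p_n^c+p_{n'}^c\in I_i$ for all
$i$ and all $c\in\F^{\nu_i}$. There are finitely many pairs $(i,c)$. By
Lemma~\ref{lem:caught}, at some stage $s$ none of these polynomials is
$r_s$-safe over the corresponding $K_{i,s}$. This contradicts
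Lemma~\ref{lem:invariant}(2).
\end{proof}

\begin{lem}\label{lem:rf}
Each $A_i$ is residually finite and infinite.
\end{lem}

\begin{proof}
Let $\xi$ be a permanent cut, and let $\pi$ be the projection onto the degrees
below $\xi$. We claim that $\pi I_i\subseteq I_i$. If $D_e$ acts, then either
$\xi\le a_e$ or $\xi>b_e$. In the first case $\pi I_{i,e}=\{0\}$. In the
second case, let $z\in I_{i,e}$. Since $J_{i,e}$ is homogeneous and contains
$I_{i,e}$, we have $z-\pi z\in J_{i,e}\cap T_{>b_e}\subseteq I_{i,e}$. So
$\pi z\in I_{i,e}$, and the claim follows.

Given $z\notin I_i$, take a permanent cut $\xi>\deg z$. By the claim,
$z\notin I_i+T_{\ge\xi}$, and this is an ideal of finite index. Thus $A_i$ is
residually finite.

By Lemmas~\ref{lem:invariant}(1) and~\ref{lem:caught}, no $p_{n,1}$ lies in
$I_i$. If $4\le n<\xi\le n'$ for a permanent cut $\xi$, the claim gives
$p_{n,1}+p_{n',1}\notin I_i$. By Lemma~\ref{lem:cuts}, $A_i$ is infinite.
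\end{proof}

Lemmas~\ref{lem:D}, \ref{lem:L} and~\ref{lem:rf} together establish the
theorem.
\end{proof}

\section{Products of Dehn monsters}\label{sct:groups}

\subsection{From algebras to groups}
As in \cite{KM}, we pass to groups of affine matrices. We use many translation
coordinates, so that the linear part is negligible when we count entries.

\begin{lem}\label{lem:groups}
Let $A=T/I$ be an infinite, residually finite, c.e.\ algebra, and let $q\ge1$.
There is an infinite, finitely generated, recursively presented, residually
finite group $G$ such that, as ceers,
\[
A^{3q}\le G\le A^{3q+9}.
\]
\end{lem}

\begin{proof}
Let $E_{jl}(y)$ be the elementary matrix with $y$ in position $(j,l)$. Let $G$
be the subgroup of $\GL_{3+q}(A)$ generated by the $E_{jl}(y)$ with $y\in A$,
$j\le3$, $l\le3+q$ and $j\ne l$. For such $j,l$, choose $j'\le3$ different
from both. Then
\[
E_{jl}(y+y')=E_{jl}(y)E_{jl}(y'),\qquad
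E_{jl}(yy')=[E_{jj'}(y),E_{j'l}(y')].
\]
So $G$ is generated by the finitely many $E_{jl}(y)$ with
$y\in\{1,x_1,\dots,x_m\}$. Moreover, from a polynomial $y$ we can compute a
word in these generators that represents $E_{jl}(y)$.

The last $q$ rows of an element of $G$ are those of the identity matrix. Given
a word, multiply it out over $T$ and keep the $3q+9$ entries of the first
three rows. This is a reduction $G\le A^{3q+9}$. In particular the word
problem of $G$ is c.e., so $G$ is recursively presented. In the other
direction, send $(y_{jl})_{j\le3<l}$ to a word for
$\prod_{j\le3<l}E_{jl}(y_{jl})$. This is a reduction $A^{3q}\le G$, and it
shows that $G$ is infinite. Reducing entries modulo ideals of finite index
shows that $G$ is residually finite.
\end{proof}

\subsection{Which products can be dark}

\begin{thm}\label{thm:main}
Let $t\ge1$ and $\D\subseteq\omega^t$. The following conditions are
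equivalent:
\begin{enumerate}
\item $\D$ is closed downwards and contains the $t$ unit vectors.
\item There are Dehn monsters $G_1,\dots,G_t$ such that $\D$ is the set of all
$n\in\omega^t$ for which $G^n$ is algorithmically finite.
\item There are residually finite Dehn monsters as in \textup{(2)}.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (3) implies (2). Also (2) implies (1), since $n\le n'$ gives
$G^n\le G^{n'}$.

Assume (1). Let $N_0$ be the set of minimal elements of
$\omega^t\smallsetminus\D$. It is finite by Dickson's lemma, and it does not
contain $0$. Let $\mu\ge1$ bound the coordinates of its members, and put
$q=3\mu$. Apply Theorem~\ref{thm:algebras} to $N=\{3q\nu\mid\nu\in N_0\}$,
obtaining $A_1,\dots,A_t$. Let $G_i$ be the group that Lemma~\ref{lem:groups}
gives for $A_i$ and $q$. For every $n\in\omega^t$ we then have
\[
A^{3qn}\le G^n\le A^{(3q+9)n}.
\]

If $n\notin\D$, then $n\ge\nu$ for some $\nu\in N_0$. So $A^{3qn}$ is light,
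and hence so is $G^n$.

If $n\in\D$, then for each $\nu\in N_0$ there is an $i$ with
$n_i\le\nu_i-1$. For this $i$,
\[
(3q+9)n_i\le3q\nu_i-3q+9(\nu_i-1)<3q\nu_i,
\]
because $3q=9\mu$. Thus $(3q+9)n$ lies above no member of $N$. So
$A^{(3q+9)n}$ is not light, and neither is $G^n$.

Since $\D$ contains the unit vectors, each $G_i$ is algorithmically finite.
By Lemma~\ref{lem:groups} it is a residually finite Dehn monster.
\end{proof}

The following corollary answers \cite[Question~1]{KM}.

\begin{cory}\label{cor:square}
There is a residually finite Dehn monster $G$ such that $G\times G$ is not
algorithmically finite. More generally, for every $n\ge1$ there is a
residually finite Dehn monster $G$ such that $G^n$ is algorithmically finite
and $G^{n+1}$ is not.
\end{cory}

\begin{proof}
Take $t=1$ and $\D=\{0,\dots,n\}$ in Theorem~\ref{thm:main}.
\end{proof}

One might hope that the stronger property obtained in \cite{KM}, that all
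finite powers are algorithmically finite, is preserved by products. The case
$t=2$ of the next corollary shows that it is not.

\begin{cory}\label{cor:strong}
For every $t\ge2$ there are residually finite Dehn monsters $G_1,\dots,G_t$
such that every product of finite powers of at most $t-1$ of them is
algorithmically finite, while $G_1\times\dots\times G_t$ is not.
\end{cory}

\begin{proof}
Let $\D$ be the set of vectors with at least one zero coordinate.
\end{proof}

The number of generators of the groups in Corollary~\ref{cor:square} grows
with $n$. We do not know whether this is necessary.

\begin{question}
Is there, for every $n\ge1$, a two-generated Dehn monster $G$ such that $G^n$
is algorithmically finite and $G^{n+1}$ is not?
\end{question}

\end{document}
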